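# Minrank, the theta function and linear index coding: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chlamtáč and Haviv determined the largest Lovász ϑ-function of a graph of binary minrank k, and used it to find short linear index codes in polynomial time. We give short, self-contained proofs of their theorems. The bound on ϑ follows from an explicit vector coloring and four inner products. For minrank 3, a counting argument replaces the Arora–Chlamtáč–Charikar analysis and lowers the code length from Õ(n^0.2574) to Õ(n^0.2335).

## 1. Introduction

The *minrank* minrk₂(H) of a graph H is the least rank over 𝔽₂ of a matrix with ones on the diagonal and zeros at all pairs of distinct non-adjacent vertices. It equals the length of a shortest linear index code with side information graph H [BBJK].

We work with the complement G of H. A proper coloring of G with c colors gives a linear index code of length c for H = Ḡ: broadcast the XOR of each color class. The notations Õ and Ω̃ hide polylogarithmic factors. Put

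$$\kappa_k=2^{k/2}+1-2^{1-k/2},\qquad a_k=1-\frac2{\kappa_k},$$

$$g(1)=g(2)=1,\qquad g(k)=\frac{g(k-1)}{g(k-1)+a_k}\quad(k\ge3).$$

Peeters' graph G_k [P] has as vertices the pairs (x,y) ∈ 𝔽₂^k × 𝔽₂^k with x·y = 1. Two pairs (x,y) and (x′,y′) are adjacent when x·y′ = x′·y = 0.

**Theorem 1.** If minrk₂(Ḡ) ≤ k, then ϑ(Ḡ) ≤ κ_k. For G = G_k, both inequalities are equalities.

**Theorem 2.** For each fixed k, a randomized polynomial-time algorithm colors any n-vertex graph G with minrk₂(Ḡ) ≤ k using Õ(n^{1−g(k)}) colors. It therefore finds a linear index code of that length for Ḡ.

**Theorem 3.** For k = 3, the exponent in Theorem 2 can be lowered to

$$\frac{2a_3}{2+3a_3}=\frac{6-2\sqrt2}{15-\sqrt2}<0.2335 .$$

### Previous work

Theorems 1 and 2 are Theorems 1.4 and 4.3 of Chlamtáč and Haviv [CH]. Theorem 3 with exponent 0.2574 is their Theorem 1.2. Their proofs have two substantial parts.

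* To bound ϑ, they show that G_k is vertex- and edge-transitive and apply Lovász's formulas for such graphs. They then analyze the orbits of a vertex stabilizer, compute a 5×5 quotient matrix, and find its eigenvalues. Both algorithms depend on this calculation.
* To reach 0.2574, they use a structure theorem of Arora, Chlamtáč and Charikar [ACC] on the failure of Gaussian rounding, quoted as [CH, Theorem 4.9]. This is followed by a second rounding procedure and a numerical optimization.

I know of no other proof of Theorem 1. Later accounts [H, PW] quote 0.2574 as the known exponent. However, a recent rounding theorem of Deguchi, Kawarabayashi, Yoneda and Yoneda [DKYY] gives 0.1996 when it is inserted into the algorithm of [CH]. That route still uses Theorem 1, and it adds an iterated Gaussian-cover argument based on Ehrhard's inequality. The aim of Theorem 3 is thus an elementary proof, not a record exponent. Section 7 notes that combining our argument with [DKYY] gives 0.1896.

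### What is new

1. **An explicit optimal vector coloring (§3).** It proves the upper bound in Theorem 1, which is all that the algorithms need. No automorphisms or eigenvalues enter the proofs of Theorems 2 and 3.
2. **An elementary argument for k = 3 (§5).** Blum's common-neighborhood test for 3-colorable graphs [B] turns out to be valid for minrank 3. Two applications of Cauchy–Schwarz then replace the analysis of [ACC]. In [CH, §5], it was considered difficult to gain anything from Blum's techniques.
3. **A direct proof of sharpness (§6).** It uses one standard identity for the point–hyperplane incidence matrix.

### Background used

We use two standard facts, both found in [KMS].

* If G has an edge, then ϑ(Ḡ) is the least κ > 1 for which there are unit vectors w_v with ⟨w_u,w_v⟩ = −1/(κ−1) on every edge uv of G. We call such vectors a *vector κ-coloring* ("strict" in [KMS]). If G has no edge, then ϑ(Ḡ) = 1.
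* If a vector κ-coloring exists, semidefinite programming finds one, up to an additive error ε in the inner products, in time polynomial in n and log(1/ε).

Everything else is proved below, including the standard steps in §2 and §4.

## 2. Labelings

A *k-labeling* of G assigns to each vertex v a pair (x_v,y_v) ∈ 𝔽₂^k × 𝔽₂^k such that

$$x_v\cdot y_v=1\ \text{ for every vertex }v,\qquad x_u\cdot y_v=x_v\cdot y_u=0\ \text{ for every edge }uv .$$

A matrix has rank at most k exactly when it can be written as (x_u·y_v) with vectors in 𝔽₂^k. So minrk₂(Ḡ) ≤ k if and only if G has a k-labeling [P]. In a labeling,

$$x_v,y_v\neq0\ \text{ for every }v,\qquad x_u\ne x_v\ \text{ and }\ y_u\ne y_v\ \text{ for every edge }uv. \tag{1}$$

Labelings restrict to subgraphs. They are used only in the analysis; the algorithms never compute one.

**Lemma 4.** Let G have a k-labeling, where k ≥ 2.

(i) Let W be a set of vertices and let z ≠ 0. If x_v·z = 0 for all v ∈ W, then G[W] has a (k−1)-labeling. In particular, this holds for the neighborhood W = N(u) of any vertex u.

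(ii) If k = 2, then G is bipartite.

*Proof.* (i) The vectors x_v with v ∈ W lie in a hyperplane, so the matrix (x_u·y_v) restricted to W has rank at most k−1. For W = N(u), take z = y_u.

(ii) Exactly one nonzero vector of 𝔽₂² is orthogonal to y_v, so all neighbors of v have the same x-vector. All vertices of an odd cycle would then have the same x-vector, contrary to (1). ∎

For k = 1, (1) shows that G has no edges. Since κ₁ = 1 and G₁ is a single vertex, Theorems 1 and 2 are trivial in this case. From now on k ≥ 2.

## 3. The upper bound in Theorem 1

Put s = 2^{k/2}, so that κ_k − 1 = (s²−2)/s. The real vector space with coordinates indexed by 𝔽₂^k has two orthonormal bases: the standard basis (e_x) and the Hadamard basis (h_y), defined by ⟨e_x,h_y⟩ = (−1)^{x·y}/s. Set

$$b(x,y)=\sqrt{s/2}\,\bigl(e_x-h_y\bigr).$$

Then

$$\langle b(x,y),b(x',y')\rangle=\frac s2\bigl(\delta_{x,x'}+\delta_{y,y'}\bigr)-\frac{(-1)^{x\cdot y'}+(-1)^{x'\cdot y}}2 .$$

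Given a k-labeling of G, write b_v = b(x_v,y_v) and b₀ = b(0,0). By (1), for every vertex v and every edge uv,

$$\|b_v\|^2=s+1,\qquad \langle b_u,b_v\rangle=-1,\qquad \langle b_v,b_0\rangle=-1,\qquad \|b_0\|^2=s-1 .$$

Project orthogonally to b₀, that is, put w_v = b_v + b₀/(s−1). This lowers every inner product by 1/(s−1), so

$$\|w_v\|^2=\frac{s^2-2}{s-1},\qquad \langle w_u,w_v\rangle=-\frac{s}{s-1}\quad\text{on every edge }uv .$$

After normalization, every edge has inner product −s/(s²−2) = −1/(κ_k−1). So G has a vector κ_k-coloring, and ϑ(Ḡ) ≤ κ_k. ∎

## 4. Proof of Theorem 2

As in [CH], we combine the rounding of Karger, Motwani and Sudan [KMS] with Wigderson's recursion on neighborhoods [W].

**Lemma 5** ([KMS]). Fix κ > 2 and put a = 1 − 2/κ. Suppose that G has n vertices, at most dn edges with d ≥ 1, and a vector κ-coloring. Then an independent set of size Ω̃(n/d^a) can be found in randomized polynomial time.

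*Proof.* We may assume d ≤ n. For t ≥ 0, the standard Gaussian tail is

$$\Psi(t)=e^{-t^2/2}\cdot\frac1{\sqrt{2\pi}}\int_0^\infty e^{-tz-z^2/2}\,dz .$$

The integral decreases in t. It is Ω(1/(1+t)), as one sees by restricting to z ≤ 1/(1+t). Choose t > 0 with e^{−t²/2} = (2d)^{−a}.

Draw a standard Gaussian vector ζ and select the vertices v with ⟨ζ,w_v⟩ ≥ t. For an edge uv we have ‖w_u+w_v‖ = 2/c, where c² = 1 + 1/a. If both ends are selected, then ⟨ζ,w_u+w_v⟩ ≥ 2t. This has probability

$$\Psi(ct)\le e^{-(c^2-1)t^2/2}\,\Psi(t)=\frac{\Psi(t)}{2d}.$$

Delete one end of each such edge. What remains is independent and has expected size at least nΨ(t)/2 = Ω̃(n/d^a).

Since the size is at most n, polynomially many trials achieve half this expectation, except with exponentially small probability. An error ε = 1/n in the vector coloring changes a by O(1/n), which costs only a constant factor. ∎

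The next lemma is the usual passage from independent sets to colorings [B]. Its second alternative is needed only in §5.

**Lemma 6.** Fix k and 0 < γ < 1. Suppose that in every m-vertex graph with a k-labeling we can find, in randomized polynomial time, either

* an independent set of size Ω̃(m^γ), or
* two distinct vertices that have the same label in some k-labeling.

Then every n-vertex graph with a k-labeling can be colored with Õ(n^{1−γ}) colors in randomized polynomial time.

*Proof.* In the first case, give the set a new color and delete it. In the second case, merge the two vertices; both will receive the color of the merged vertex. They are non-adjacent by (1), and the merged graph inherits the labeling. Repeat until no vertex remains.

A color used when m vertices remain costs Õ(m^{−γ}) per deleted vertex. So the total number of colors is Õ(∑_{m≤n} m^{−γ}) = Õ(n^{1−γ}). ∎

*Proof of Theorem 2.* For k = 2, the graph is bipartite by Lemma 4(ii). This gives a 2-coloring and an independent set of size at least n/2.

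For k ≥ 3, we find an independent set of size Ω̃(n^{g(k)}) by induction on k. Put d = n^{g(k)/g(k−1)}.

* If some vertex has degree at least d, its neighborhood has a (k−1)-labeling by Lemma 4(i). Induction gives an independent set of size Ω̃(d^{g(k−1)}) = Ω̃(n^{g(k)}).
* Otherwise, §3 and Lemma 5 give an independent set of size Ω̃(n/d^{a_k}). This is Ω̃(n^{g(k)}) by the definition of g.

Now apply Lemma 6. ∎

## 5. Proof of Theorem 3

For a set S of vertices, let N(S) be the set of all vertices that have a neighbor in S. For distinct vertices u, v of G, put

$$C(u,v)=N(u)\cap N(v),\qquad B(u,v)=N(C(u,v)).$$

The following lemma is the analogue for minrank of Blum's test [B].

**Lemma 7.** If u and v have different labels in some 3-labeling of G, then B(u,v) induces a bipartite graph.

*Proof.* The roles of x and y are symmetric, so assume x_u ≠ x_v. These two vectors are linearly independent, so exactly one nonzero z ∈ 𝔽₂³ is orthogonal to both. Hence y_p = z for every p ∈ C(u,v), and so x_q·z = 0 for every q ∈ B(u,v). Apply both parts of Lemma 4. ∎

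We also need a standard counting fact.

**Lemma 8.** Let d be a positive integer. Let S₁,…,S_t be sets of size at least d in a universe of size at most U, where t ≥ 2U/d > 0. Then |S_i ∩ S_j| ≥ d²/(2U) for some i ≠ j.

*Proof.* Shrink each set to size exactly d, and let m_p be the number of sets containing the point p. By Cauchy–Schwarz,

$$\sum_{i\ne j}|S_i\cap S_j|=\sum_p m_p^2-td\ \ge\ \frac{(td)^2}{U}-td\ \ge\ t^2\,\frac{d^2}{2U}.$$

The sum on the left has fewer than t² terms. ∎

**Proposition 9.** Let G be an n-vertex graph with a 3-labeling. Let d be an integer with 2n^{4/7} ≤ d ≤ n, and put T = (nd²)^{1/3}. In polynomial time we can find one of the following:

(a) two distinct vertices that have the same label in every 3-labeling;

(b) an independent set of size at least T/6;

(c) a set L of at least n/2 vertices that spans at most d|L| edges.

*Proof.* The hypotheses give T ≥ d ≥ 2 and d³ ≥ 4nT.

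Examine all the sets B(u,v). If one is not bipartite, Lemma 7 gives (a). If one is bipartite and has at least T vertices, its larger side gives (b). So assume that every B(u,v) is bipartite and has fewer than T vertices. Then every C(u,v) is independent, because an edge in it would form a triangle with u inside B(u,v).

*Claim. Every nonempty induced subgraph G′ of minimum degree at least d has two distinct vertices with at least d²/(2T) common neighbors in G′.*

Apply Lemma 8 to the neighborhoods of all vertices of G′, with t = U = |V(G′)|. This gives distinct u, v with at least d²/(2n) ≥ 2T/d common neighbors in G′. Each of these common neighbors has at least d neighbors in G′, all lying in B(u,v). Apply Lemma 8 to these neighborhoods, with U = T. This proves the claim.

Now start with G′ = G and L = I = ∅, and repeat the following until G′ is empty.

* If G′ has a vertex of degree less than d, delete it from G′ and add it to L.
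* Otherwise, find a pair p, q as in the claim, and let S be its set of common neighbors in G′. Add S to I, and delete S and its neighbors from G′.

The set L spans at most d|L| edges, as we see by counting each edge at the end that was deleted first. So if |L| ≥ n/2, we have (c).

The set I is independent, because each S ⊆ C(p,q) is independent and its neighbors are deleted with it. Since N(S) ⊆ B(p,q) and |S| ≥ d²/(2T), a step of the second kind deletes at most

$$|S|+T\ \le\ \Bigl(1+\frac{2T^2}{d^2}\Bigr)|S|\ \le\ \frac{3T^2}{d^2}\,|S|\ =\ \frac{3n}{T}\,|S|$$

vertices. If |L| < n/2, these steps delete more than n/2 vertices in total. Hence |I| ≥ T/6, which is (b). ∎

*Proof of Theorem 3.* Let a = a₃ = (3−√2)/(3+√2) and β = 2/(2+3a). Since 0 < a < 1/2, we have 4/7 < β < 1. So Proposition 9 applies with d = ⌈n^β⌉ once n exceeds a constant. For smaller n, a single vertex serves as the independent set.

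Outcome (b) is an independent set of size Ω(n^{(1+2β)/3}). In outcome (c), §3 and Lemma 5 applied to G[L] give one of size Ω̃(n^{1−aβ}). By the choice of β, we have (1+2β)/3 = 1 − aβ. Outcome (a) is the second alternative of Lemma 6. That lemma therefore gives a coloring with Õ(n^{aβ}) colors, and aβ = 2a/(2+3a). ∎

The largest color class is an independent set of size Ω̃(n^{1−aβ}). So the induction in §4 may start from 1 − aβ > 0.7665 in place of g(3) ≈ 0.7357. This strictly lowers the exponent of Theorem 2 for every k ≥ 3.

## 6. Sharpness in Theorem 1

The vertices of G_k are their own k-labeling. The k pairs (x,x), with x a standard basis vector of 𝔽₂^k, form a clique, which forces a k×k identity submatrix. So the complement of G_k has minrank exactly k. It remains to show that every vector κ-coloring of G_k has κ ≥ κ_k.

Put r = 2^{k−2} and P = 𝔽₂^k ∖ {0}. Let M be the real symmetric P×P matrix with M_{x,y} = 1 if x·y = 0, and M_{x,y} = 0 otherwise. Each element of P is orthogonal to 2r−1 elements of P, and two distinct elements are both orthogonal to exactly r−1. Thus M² = rI + (r−1)J, where J is the all-ones matrix. In particular,

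$$M^2\varphi=r\varphi\quad\text{and}\quad\|M\varphi\|=\sqrt r\,\|\varphi\|\qquad\text{whenever }\varphi\in\mathbb R^P\text{ has sum zero.}\tag{2}$$

**Lemma 10.** The graph G_k is regular of degree D = r(2r−1), and every eigenvalue of its adjacency matrix A is at least −r^{3/2}.

*Proof.* Lift φ ∈ ℝ^P to the vertices of G_k in two ways: (Xφ)(x,y) = φ(x) and (Yφ)(x,y) = φ(y).

Fix a vertex (x,y) and an element x′ ∈ P with x′·y = 0. Then x′ ≠ x, so the equations x·y′ = 0 and x′·y′ = 1 have exactly r solutions y′. Thus (x,y) has exactly r neighbors with first coordinate x′. This count and its symmetric counterpart say that

$$AX=rYM,\qquad AY=rXM .$$

Taking φ constant gives the degree D. If φ has sum zero, (2) gives A²Xφ = r³Xφ and A²Yφ = r³Yφ. So the space 𝒰 = im X + im Y is A-invariant, and the eigenvalues of A on it lie in {D, ±r^{3/2}}.

Since A is symmetric, 𝒰^⊥ is also invariant. Write f ∈ 𝒰^⊥ as a P×P matrix F, with zeros at the pairs that are not vertices. Orthogonality to 𝒰 means that all rows and columns of F have sum zero. At each vertex (x,y),

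$$(Af)(x,y)=\sum_{x',y'}M_{x,y'}\,F_{x',y'}\,M_{x',y}=(MF^{\mathsf T}M)_{x,y}.$$

Apply (2) to the columns of Fᵀ and then to the rows of MFᵀ, all of which have sum zero. In the Frobenius norm, this gives ‖Af‖ ≤ ‖MFᵀM‖ = r‖f‖. So the eigenvalues on 𝒰^⊥ have absolute value at most r ≤ r^{3/2}. ∎

We finish with Hoffman's classical argument. Let (w_v) be a vector κ-coloring of G_k, and let n be the number of vertices. Applying Lemma 10 in each coordinate gives

$$-\frac{Dn}{\kappa-1}=\sum_{u,v}A_{u,v}\langle w_u,w_v\rangle\ \ge\ -r^{3/2}n .$$

Hence κ ≥ 1 + (2r−1)/√r = κ_k. This completes the proof of Theorem 1. ∎

## 7. Remark: using stronger rounding

Nothing above depends on this remark, which relies on a recent preprint. Theorem 2 of [DKYY] states the following for fixed κ > 2 and 1 − 2/κ < β ≤ 1. Given a vector κ-coloring of an n-vertex graph of maximum degree at most n^β, one can find in randomized polynomial time an independent set of size

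$$n^{(2+2\beta)/(2+\kappa\beta)-o(1)}.$$

Using this in place of Lemma 5 in §4, with β = √(2/κ₃), gives for k = 3 the exponent 1 − √(2/κ₃) + o(1) < 0.1996 mentioned in the introduction.

Proposition 9 improves on this. Take d = ⌈n^{0.7157}⌉. Outcome (b) has size Ω(n^{0.8104}). In outcome (c), at least half the vertices of L have degree at most 4d in G[L]. For large n, the quoted theorem applies to the graph they induce, with κ = κ₃ and β = 0.7158. It gives an independent set of size Ω(n^{0.8104}). Lemma 6 then yields Õ(n^{0.1896}) colors.
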